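\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\new}{\mathrm{new}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quo}{Quo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}

\title[Jacquet--Langlands without semisimplification]{A $p$-adic Jacquet--Langlands correspondence without semisimplification}
\author{Claude}
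\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it Abstract:} We compare, as Hecke modules, the finite slope $p$-adic forms on a definite quaternion algebra and the overconvergent cusp forms which are new at its discriminant. They are isomorphic away from two Eisenstein systems of eigenvalues, and we determine what happens at these two. In weight $0$ the isomorphism fails for every composite discriminant. In weight $2$ it holds if and only if an alternating $p$-adic regulator has maximal rank.

\section{Introduction}

Let $D$ be a definite quaternion algebra over $\QQ$, of discriminant $d$. Fix a prime $p\geq 5$ and a tame level $N$, with $N,p,d$ pairwise coprime. Chenevier's $p$-adic Jacquet--Langlands correspondence relates the quaternionic $p$-adic forms of finite slope to the overconvergent cusp forms of finite slope which are new at $d$. It identifies their semisimplifications and their reduced eigencurves \cite[Theorems 5.7 and 6.7]{Ch}. Chenevier asked whether the Hecke modules themselves are isomorphic \cite[7.3, (Q1)]{Ch}.

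We compare these modules at every system of eigenvalues, with no assumption on the weight, the slope, the level or the Galois representation. They are isomorphic except possibly at two systems: the system $x_0$ of the constant function, in weight $2$, and its companion $y_0$, in weight $0$. At $y_0$ they are isomorphic if and only if $d$ is prime. For composite $d$ there is exactly one new form too many, and it lies in no new family (Theorem \ref{fixed}). At $x_0$ the quaternionic module is always the \emph{dual} of the elliptic one. The two are isomorphic if and only if a certain alternating matrix of $p$-adic regulators, indexed by the primes dividing $d$, has corank $\delta(d)=1$. Otherwise the quaternionic eigenspace has dimension exactly $2$ (Theorem \ref{special}). In families, the two eigencurves coincide, nilpotents included, and their sheaves of forms are related by an exact sequence
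$$0\longrightarrow \cF^D\otimes\cL\longrightarrow \cS^{\new}\longrightarrow K(x_0)\longrightarrow 0,$$
where $\cL$ is a line bundle and $K(x_0)$ is a skyscraper sheaf of length one (Theorem \ref{families}).

These theorems are unconditional, but we do not prove that $\delta(d)$ is always $1$. This is a non-vanishing statement for $p$-adic periods of weight two. It is trivial for prime $d$, and we prove it for almost all $d$ with a given number of prime factors, in the sense of Proposition \ref{density}.

The proof passes from $GL_2$ to $D$ one prime at a time, through the bad reduction of Shimura curves. The steps produce alternately a new subspace and a new quotient. Pan's description of the completed cohomology of modular curves lets us exchange the two constructions, up to an error coming from the constant function. A parity argument shows that this error contributes exactly once. The same exact sequences give coordinates on the eigencurve at $x_0$, and global reciprocity computes the equations of the new locus to first order.

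Chenevier's theorem was extended by Hansen \cite{Ha} and Birkbeck \cite{Bi}, as a statement about eigenvarieties. The closest result on modules is due to Newton \cite{N2}. Following Ribet \cite{Ri} and Rajaei \cite{Ra}, he relates the completed cohomology of two Shimura curves by exact sequences, at residually irreducible Galois representations. We use the same geometry. The idea of transporting multiplicity one through it, when Frobenius is not scalar, goes back to Ribet and Helm \cite{He}. The failure of Ihara's lemma for quaternionic forms of weight $2$ appears in \cite{N1}. Our main concern is with the Eisenstein points when $d$ is composite, where this failure matters. For prime level, the eigencurve was shown to be \'etale over weight space at $x_0$ by Majumdar \cite{Ma}, after Bella\"{\i}che and Chenevier \cite{BC}, whose lattice argument we borrow in Proposition \ref{derivative}. Our tangent space computation is an analogue in characteristic zero of the study of the Eisenstein ideal by Wake and Wang-Erickson \cite{WW}.

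\medskip
{\bf Notations}: We write $d=l_1\cdots l_r$, with $r=2n+1$. The field $K$ is a finite extension of $\QQ_p$, enlarged when needed. We denote by $\chi$ the $p$-adic cyclotomic character, by $G_q$ a decomposition group at a prime $q$, and by $F_q\in G_q$ a geometric Frobenius element. The logarithm is the $p$-adic one. The operator $V_m$ on $q$-expansions is $q\mapsto q^m$. We abbreviate $J\cup\{l\}$ to $J\cup l$.

\tableofcontents

\section{Diagrams of modules}

\subsection{New subobjects and new quotients}
Let $L$ be a finite set. An \emph{$L$-diagram} is a family $X=(X_J)_{J\subset L}$ of modules over a commutative ring, with maps
$$i_l:X_J\to X_{J\cup l},\qquad \pi_l:X_{J\cup l}\to X_J\qquad (l\notin J),$$
such that maps with different indices commute. For $l\in L$ we form two complexes of $(L\smallsetminus l)$-diagrams,
$$\Sub_lX=[X_{J\cup l}\xrightarrow{\pi_l}X_J],\qquad \Quo_lX=[X_J\xrightarrow{i_l}X_{J\cup l}],$$
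with $X_{J\cup l}$ in degree $0$. These functors extend to complexes. They preserve quasi-isomorphisms and exact triangles, and those with different indices commute. We write $\simeq$ for an isomorphism in the derived category.

\begin{lemma}\label{formal}
Let $l_1,\dots,l_r\in L$ be distinct, with $r=2n+1$. Let $X^+,X^-$ be $L$-diagrams, and put
$$Z_j^{\pm}=\Quo_{l_1}\cdots\Quo_{l_j}\Sub_{l_{j+1}}\cdots\Sub_{l_r}X^{\pm}\qquad(0\leq j\leq r).$$
Assume that:
\begin{itemize}
\item[(a)] $\Sub_lX^+\simeq\Quo_lX^-$ for $l=l_1,\dots,l_r$;
\item[(b)] there is an exact sequence $0\to P\to X^+\to X^-\to0$ with $P_J=0$ for $J\neq\emptyset$;
\item[(c)] $Z_n^+\simeq M$ for a diagram $M$ placed in degree $0$.
\end{itemize}
Then $H^1(Z_0^-)=0$, there is an exact sequence $0\to M\to H^0(Z_0^-)\to P\to0$, and $M\cong H^0(Z_r^+)$.
\end{lemma}

{\it Proof:} By (a), $Z_j^+\simeq Z_{j+1}^-$ for $j<r$. By (b) there is an exact triangle $P[2j-r]\to Z_j^+\to Z_j^-$, in which $P$ sits in the odd degree $r-2j$. If $Z_j^+$ has no cohomology in odd degrees, the same is therefore true of $Z_j^-$. The map on cohomology is then bijective except in degree $2(n-j)$, where it is injective with cokernel $P$. Descending from $j=n$ to $j=0$ gives the first two assertions. For $j>n$ the diagram $P$ sits in negative degree, so $H^0(Z_j^+)=H^0(Z_j^-)$. Ascending from $M\simeq Z_{n+1}^-$ gives the last one. $\square$

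\subsection{Iwahori level}\label{iwahori}
Consider a smooth representation of $GL_2(\QQ_l)$ over a $\QQ$-algebra, on which the central element $l$ acts by a scalar $s$. Let $X_0\subset X_1$ be the invariants under $GL_2(\ZZ_l)$ and under the Iwahori subgroup. On $X_1$ we have the trace $e$ to $X_0$, the Atkin--Lehner operator $W$, and $U=(e-1)W$, with $e^2=(l+1)e$ and $W^2=s$. The element
$$z=U+lsU^{-1}=eW+We-(l+1)W$$
is central, and acts on $X_0$ as $T_l$. Put $t=U^2-s$. The relations give
\begin{equation}\label{tformula}
t=s(e-1)(W^{-1}eW-e/l),
\end{equation}
\begin{equation}\label{bernstein}
Ue=(z-W)e,\qquad eU=leW,\qquad Ue+eU=ze+(l+1)U-z.
\end{equation}
A vector in $X_0\cap WX_0$ is fixed by $SL_2(\QQ_l)$. If there is no such vector other than $0$, then \eqref{tformula} shows that $\Ker t=\Ker e\cap\Ker eW$, since $e-1$ is invertible.

Suppose now that we are given summands of $X_0$ and $X_1$, still so denoted, which are finite over a complete local ring and on which $z$ has the single residual eigenvalue $(1+l)\alpha$, where $\alpha^2\equiv s$. The polynomial $Y^2-zY+ls$ has roots $A\equiv\alpha$ and $B\equiv l\alpha$, and $\epsilon=(U-B)/(A-B)$ is the projector onto the part of $X_1$ where $U=A$. We let $U$ act on $X_0$ as $A$, and we put
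$$i=\epsilon:X_0\to\epsilon X_1,\qquad \pi=e:\epsilon X_1\to X_0.$$
From \eqref{bernstein} we obtain the following three facts.
\begin{itemize}
\item[(I1)] Both $i\pi$ and $\pi i$ are equal to $\tau:=(lA-B)/(A-B)=lt/(U^2-ls)$, which is $t$ times a unit.
\item[(I2)] The maps $i$ and $\pi$ are the direct summands, cut out by $\epsilon$, of $(1,W):X_0^2\to X_1$ and $(e,eW):X_1\to X_0^2$.
\item[(I3)] If $iv=0$ then $Wv=Av$, so that $v$ is fixed by $SL_2(\QQ_l)$.
\end{itemize}

\section{$p$-adic modular forms}

\subsection{Overconvergent forms}\label{oc}
Let $\WW$ be the rigid space of characters $\kappa$ of $\ZZ_p^*$. An integer $k$ stands for $a\mapsto a^k$, and in general $k$ denotes the derivative of $\kappa$ at $1$. Fix a character $\varepsilon$ of $(\ZZ/N\ZZ)^*$, and put $s_q=\varepsilon(q)\kappa(q)q^{-2}$ for $q\nmid Np$.

Let $L$ be a non-empty finite set of primes not dividing $Np$. Unless stated otherwise it is the set of primes dividing $d$. We consider overconvergent cusp forms of character $\varepsilon$ and tame level $\Gamma_1(N)\cap\Gamma_0(\prod_{l\in L}l)$. The Hecke algebra $\HH$ is generated by the $U_q$ for $q\mid Np$ or $q\in L$, and by the $T_q$ and $S_q$ for the other primes; $S_q$ acts as $s_q$. For $l\in L$ put
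$$t_l=U_l^2-s_l.$$
A cusp form fixed by $SL_2(\QQ_l)$ has constant $q$-expansions, so it is zero. By \ref{iwahori}, a cusp form is therefore killed by the two traces to the level prime to $l$ if and only if it is killed by $t_l$. It is called \emph{new} if this holds for all $l\in L$.

A \emph{point} $x$ consists of a weight $\kappa$ and a character of $\HH$ with $x(U_p)\neq0$. We write $S(x)$ for its generalized eigenspace in the cusp forms of weight $\kappa$, and $S^{\new}(x)$ for the subspace of new forms. When $\varepsilon=1$, the \emph{special point} $x_0$ is the point of weight $2$ with
$$T_q=1+q,\qquad U_q=q\ \ (q\mid Np),\qquad U_l=1\ \ (l\in L).$$
The point $y_0$ has weight $0$ and is obtained by dividing each of these eigenvalues by the corresponding prime. When $\varepsilon\neq1$ these two points are absent.

The families of finite slope form a coherent sheaf $\cS$ on the cuspidal eigencurve $\cE$, which we do not reduce (\cite{CM}, \cite{Bu3}). Put $\cS^{\new}=\bigcap_l\Ker t_l\subset\cS$. For a point $x$ defined over $K$, let $\OO=K[[w]]$ be the completed local ring of $\WW$ at $\kappa$. The subscript $x$ on a sheaf denotes the completed stalk. The modules $\cS_x$ and $\cS_x^{\new}$ are finite and free over $\OO$, and
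$$\cS_x/w=S(x),\qquad \cS_x^{\new}/w\subset S^{\new}(x).$$
The inclusion can be strict, as we shall see.

Let $X$ be an $\HH\otimes\OO$-module, finite and free over $\OO$ and supported at $x$. Let $\TT_X$ be the image of $\HH\otimes\OO$ in its endomorphisms. We call $X$ \emph{cocyclic} if the $x$-eigenspace of $X/w$ has dimension at most $1$. By Nakayama's lemma this means that $X\cong\Hom_\OO(\TT_X,\OO)$. A cocyclic module is thus determined by its annihilator, and its endomorphism ring is $\TT_X$. By the $q$-expansion principle, $\cS_x$ and $\cS_x^{\new}$ are cocyclic.

\subsection{Quaternionic forms and Shimura curves}\label{quat}
Let $I\subset GL_2(\ZZ_p)$ be the group of matrices which are upper triangular modulo $p$, and $B^-$ its lower triangular subgroup. Let $\cA_\kappa$ be the locally analytic induction from $B^-$ to $I$ of $\nu:b\mapsto\kappa(b_{11})b_{11}^{-2}$. It is the space of locally analytic functions on $\ZZ_p$ used in \cite{Bu2} and \cite{Ch}. It belongs to a family $\cA$ over $\WW$.

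Let $\Sigma$ and $J$ be disjoint subsets of $L$. Consider the quaternion algebra whose finite ramified places are those of $\Sigma$. Let $Y^\Sigma_J$ be its Shimura variety, with Iwahori level at $J\cup p$, level $\Gamma_1(N)$ at $N$, and maximal level elsewhere. It is a finite set if $|\Sigma|$ is odd and a curve if $|\Sigma|$ is even. We always take the $\varepsilon$-part of its cohomology, and we treat levels which are not neat by taking invariants from a neat one. For $l\in\Sigma$, the operator $U_l$ is the action of a uniformizer.

Locally on $\WW$, the part of bounded slope of $H^*(Y^\Sigma_J,\cA)$ is computed by a complex of finite projective modules, compatibly with base change. Its classes of slope $<k-1$ in integer weight $k\geq2$ are classical (\cite{Bu2}, \cite{Ha}). For $\Sigma=\{l_1,\dots,l_r\}$ and $J=\emptyset$ we obtain the quaternionic forms for $D$. We write $\cF^D$ for their sheaf, and $F^D(x)=\cF^D_x/w$ for their generalized eigenspaces.

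Let now $x\in\cE(K)$ satisfy $x(t_l)=0$ for all $l\in L$, and put $\alpha_l=x(U_l)$. At a level which is prime to $l$, we interpret $x$ by $T_l\mapsto(1+l)\alpha_l$. Consider the finite $\OO$-modules
$$\varprojlim_m H^j(Y_J^\Sigma,\cA/w^m)_x,$$
where the subscript denotes the generalized eigenspace. We call this module $M^\Sigma_J$ when $|\Sigma|$ is odd and $j=0$, and $H^\Sigma_J$ when $|\Sigma|$ is even and $j=1$. By \ref{iwahori}, $M^\Sigma$ and $H^\Sigma$ are $(L\smallsetminus\Sigma)$-diagrams over $\HH\otimes\OO$. The $M^\Sigma_J$ are free over $\OO$. For the modular curves we write $H=H^\emptyset$.

These groups can be computed in \'etale cohomology. Take an order $\Lambda\subset\OO/w^m$ containing the values of the weight. For $h$ large, consider the functions of $u\in\ZZ_p$ given on each $a+p^{h+1}\ZZ_p$ by a series in $\Lambda[[(u-a)/p^h]]$. They form an inverse limit of finite $I$-modules. After inverting $p$, this module lies between two consecutive Banach spaces of analytic functions, so it has the same finite slope cohomology as $\cA/w^m$. Hence $H^\Sigma_J$ carries a continuous Galois action, and exact sequences which are functorial for finite coefficients pass to our modules. Twisting by the central character if necessary, we normalize the action so that the Eichler--Shimura relation reads $F_q^2-T_qF_q+qs_q=0$.

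\begin{lemma}\label{torsion}
For $|\Sigma|$ even, the above modules vanish for $j=0$ and $j=2$, and $H_J^\Sigma/w=H^1(Y^\Sigma_J,\cA_\kappa)_x$. The torsion submodule $P_J$ of $H_J$ is zero unless $J=\emptyset$ and $x=x_0$. In that case it is $K$, with trivial Galois action.
\end{lemma}

{\it Proof:} The fundamental group of each component has open closure in $I\cap SL_2$. An invariant element of $\cA/w^m$ is killed by $\mathfrak{sl}_2$. It is therefore locally constant, and is killed by the non-zero element $k-2$ of $\OO$. So the module for $j=0$ is torsion. It is also the kernel of a map of free modules, hence zero. A continuous invariant linear form on $\cA_\kappa$ kills all derivatives, so it vanishes. This gives the case $j=2$ and the formula for $H^\Sigma_J/w$.

It follows that $H_J[w^m]=H^0(Y^\emptyset_J,\cA/w^m)_x$. The modular curve is connected, and its fundamental group is dense in $I\cap SL_2$. The invariants are thus the constants killed by all the $\nu(b)-1$. They vanish unless $\kappa=2$ and $\varepsilon=1$, and then they form a line for every $m$. On this line $U_q=q$ for $q\mid Np$ or $q\in J$, and $T_q=1+q$ otherwise. In particular $t_l\neq0$ on it for $l\in J$. $\square$

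\medskip
The next lemma is Chenevier's density argument, applied to annihilators.

\begin{lemma}\label{generic}
i) The sheaves $\cF^D$ and $\cS^{\new}$ have the same annihilator, and their completed stalks have the same rank over $\OO$. In particular they have the same scheme-theoretic support $\cE^D\subset\cE$.

ii) Suppose that no Eisenstein family passes through $x$. Then each eigenspace of complex conjugation in $H_J/P_J$ has the same rank and annihilator as the stalk at $x$ of the cusp forms of level $J$. For $l\in L\smallsetminus J$, the operator $t_l$ is injective on $H_J/P_J$.
\end{lemma}

{\it Proof:} Let $\cF_1,\cF_2$ be the two sheaves to be compared, taken modulo torsion, on the eigencurve of $\cF_1\oplus\cF_2$. The subsheaf $\mathrm{Ann}(\cF_1)\cF_2$ is torsion-free over $\WW$, so its support is a union of irreducible components. Let $Z$ be a component, assumed not to be Eisenstein in case ii). Its image is Zariski-open in a component of $\WW$. So $Z$ contains a point of integer weight lying on no other component. Choose a small neighbourhood of this point, finite over a disc and of constant slope. For all but finitely many positive integers in the disc, the fibres of $\cF_1$ and $\cF_2$ on this neighbourhood are classical and cuspidal. They are isomorphic $\HH$-modules, by the Jacquet--Langlands correspondence or the Eichler--Shimura isomorphism. Hence the generic lengths along $Z$ agree. Moreover a function killing $\cF_1$ kills infinitely many fibres of $\cF_2$, so it kills $\cF_2$ there. Thus $Z$ is not in the support of $\mathrm{Ann}(\cF_1)\cF_2$, and we conclude by symmetry. Finally, if $t_l$ were not injective, we would have $T_l^2=(1+l)^2s_l$ along a cuspidal component of level prime to $l$. This contradicts the Ramanujan bound at its classical points. $\square$

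\section{Cohomological preliminaries}

We keep an arbitrary set $L$, and a point $x\in\cE(K)$ at which all the $t_l$ vanish.

\subsection{The two halves of the cohomology}\label{halves}
Let $\rho_x$ be the semisimple Galois representation attached to $x$. It is odd, and its Sen weights are $0$ and $k-1$. By interpolation from the classical points, $\rho_x(F_l)$ has eigenvalues $x(U_l)$ and $ls_l/x(U_l)$ for $l\in L$, that is, $\alpha_l$ and $l\alpha_l$.

Suppose that $\rho_x=\psi^+\oplus\psi^-$ is reducible. Then $\log(\psi^-/\psi^+)$ is a multiple of $\log\chi$. Since $\log l\neq0$, evaluation at $F_l$ shows that the factor is $\pm1$. Hence $k\in\{0,2\}$, and we may order the characters so that $\psi^+(F_l)=\alpha_l$ for \emph{all} $l\in L$. If $k=2$ the slope of $x$ is positive, because ordinary cusp forms of such a weight are classical.

We call $x$ \emph{good} unless $\rho_x$ is reducible and $k=0$. Eisenstein families are ordinary, so none passes through a good point.

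Let $R$ be the finite $\OO$-algebra generated by the Hecke operators and the Galois group acting on $\bigoplus_JH^\Sigma_J$. Its simple modules are constituents of $\rho_x$. Indeed, if $V$ is one of them, the Eichler--Shimura relation and Chebotarev's theorem show that $V\oplus(V^*\otimes\det\rho_x)$ and $\rho_x^{\oplus\dim V}$ have the same characteristic polynomials.

Let $e_l^+,e_l^-\in R$ be the projectors attached to the residual eigenvalues $\alpha_l$ and $l\alpha_l$ of $F_l$. Two idempotents of $R$ are conjugate as soon as their images modulo the radical are. The elements of $R$ commute with the maps of the diagram. We deduce:
\begin{itemize}
\item The diagrams $H^{\Sigma,\pm}:=e_l^\pm H^\Sigma$ do not depend on $l\in L$, up to isomorphism.
\item They are isomorphic, in some order, to the two eigenspaces of complex conjugation.
\item If $\rho_x$ is irreducible, they are isomorphic to each other.
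\end{itemize}

\begin{prop}\label{reduction}
Let $l\in L\smallsetminus\Sigma$ and $\Sigma'=\Sigma\cup l$. If $|\Sigma|$ is even, there are exact sequences of $(L\smallsetminus\Sigma')$-diagrams
\begin{gather}
0\to H^{\Sigma,-}_J\xrightarrow{i_l}H^{\Sigma,-}_{J\cup l}\to M^{\Sigma'}_J\to0,\label{minus}\\
0\to M^{\Sigma'}_J\to H^{\Sigma,+}_{J\cup l}\xrightarrow{\pi_l}H^{\Sigma,+}_J\to0.\label{plus}
\end{gather}
If $|\Sigma|$ is odd, there is an exact sequence of $(L\smallsetminus\Sigma')$-diagrams
\begin{equation}\label{CD}
0\to M^\Sigma_J\xrightarrow{i_l}M^\Sigma_{J\cup l}\to H^{\Sigma',+}_J\to0.
\end{equation}
\end{prop}

{\it Proof:} We use the specialization sequences of a semistable curve with a lisse sheaf (\cite{Ra}, \cite[\S\S2--3]{N2}). They apply also to the open modular curves, since our sheaves are tame at the cusps, which lie in the smooth locus. They commute with the Hecke operators and the changes of level away from $l$. At $l$ we first localize only at the central element $z$ of \ref{iwahori}, and we apply $\epsilon$ at the end, using (I2). Write $F=F_l$ and $s=s_l$.

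Let $|\Sigma|$ be even. The special fibre of $Y^\Sigma_{J\cup l}$ at $l$ consists of two copies of that of $Y^\Sigma_J$, exchanged by $W$. They cross at the supersingular points, which form the set $Y^{\Sigma'}_J$. The projection to $Y^\Sigma_J$ is an isomorphism on one copy and Frobenius on the other (\cite{DR}, \cite{Bu1}). Let $X_1$ and $X_0$ be the localized $H^1$ of the two curves, $X_{sp}$ that of the singular fibre, and $M=M^{\Sigma'}_J$. The terms $H^0$ and $H^2$ of the components vanish by Lemma \ref{torsion}. We get
$$0\to X_{sp}\to X_1\to M(-1)\to0,\qquad 0\to M\to X_{sp}\to X_0^2\to0.$$
On $M$ and $M(-1)$ we have $e=0$, and $U_l=-W$ acts as the uniformizer. Moreover $F^2=s$ on $M$ and $F^2=l^2s$ on $M(-1)$. So $M$ lies in the $+$ part and $M(-1)$ in the $-$ part.

The map $(1,W):X_0^2\to X_1$ lands in $X_{sp}$, and the restriction of $(e,eW)$ to $X_{sp}$ factors through its quotient $X_0^2$. The resulting endomorphisms of $X_0^2$ are
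$$\begin{pmatrix}1&F\\F&s\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&lF^{-1}\\lsF^{-1}&1\end{pmatrix}.$$
The first determinant, $s-F^2$, is invertible on the $-$ part, where $F^2\equiv l^2s$. So $(1,W)$ maps $(X_0^-)^2$ isomorphically onto $X_{sp}^-$, which gives \eqref{minus}. The second, $1-l^2sF^{-2}$, is invertible on the $+$ part. So $(e,eW)$ maps $X_1^+=X_{sp}^+$ onto $(X_0^+)^2$ with kernel $M$, which gives \eqref{plus}.

Let $|\Sigma|$ be odd. By the theorem of \v{C}erednik and Drinfeld (\cite{BoC}, \cite[\S4]{Ri}), the special fibre of $Y^{\Sigma'}_J$ at $l$ is a union of projective lines. Its dual graph has $Y^\Sigma_{J\cup l}$ as set of edges and two copies of $Y^\Sigma_J$ as set of vertices. Let $X_1$ and $X_0$ now be the localized forms on these two sets. Since $H^0$ vanishes, the cohomology $X_{sp}$ of the special fibre sits in an exact sequence
$$0\to X_0^2\xrightarrow{(1,W)}X_1\to X_{sp}\to0.$$
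The uniformizer acts on $X_{sp}$ as $-W=U_l$, and $F^2$ acts as $s$. The quotient of the cohomology of the generic fibre by $X_{sp}$ embeds in $X_1(-1)$, where $F^2=l^2s$. So $X_{sp}$ is the $+$ part, which gives \eqref{CD}. $\square$

\subsection{Pan's theorem}\label{pan}
Let $\widetilde H^1$ be the completed cohomology of the modular curves with coefficients in $\CC_p$, in the limit over all tame levels. Let $\widetilde H^1_k$ be the space of locally analytic vectors on which the Lie algebra of the upper triangular Borel subgroup $B$ acts by $b\mapsto(2-k)b_{22}$. Let $M_k$, $M_k^\dagger$ and $H^1(\omega^k)$ denote the classical forms, the overconvergent forms and the coherent cohomology, of all levels. The following statements are proved in \cite[Theorems 1.0.1, 1.0.2 and 5.4.2]{Pa}. They are equivariant for the adelic group away from $p$ and for $B(\QQ_p)$, up to twists by characters.
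\begin{itemize}
\item[(P1)] If $k\neq1$, then $\widetilde H^1_k=N'\oplus N''$ is the sum of two eigenspaces of the Sen operator. For $k\neq0$ one has $N'\cong M_k^\dagger$. For $k=0$, $N'$ is an extension of $M_0$ by $M_0^\dagger/M_0$.
\item[(P2)] If $k=2$, then $N''$ is an extension of $M_0^\dagger/M_0$ by $H^1(\omega^0)$.
\item[(P3)] $\widetilde H^1_1$ has a filtration with graded pieces $M_1^\dagger/M_1$, $H^1(\omega)$ and $M_1^\dagger$.
\end{itemize}
For $k\notin\ZZ$ the space $M_k^\dagger$ is defined in \cite[5.2.3]{Pa}. By the local description in \cite[5.1]{Pa}, its elements are products of an overconvergent function of finite level by a nowhere vanishing function at infinite level. For every $k$, restriction to the Igusa tower is therefore injective. Up to a twist, it sends eigenvectors for $B(\ZZ_p)$ to $p$-adic modular forms in the sense of Katz. So the $q$-expansion principle applies to them.

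\begin{prop}\label{modular}
Let $x$ be good. Then $H_L^+\cong H_L^-\cong\cS_x$, and there is an exact sequence of $L$-diagrams $0\to P\to H^+\to H^-\to0$.
\end{prop}

{\it Proof:} \emph{Step 1: passage to completed cohomology.} The cohomology of $Y^\emptyset_J$ with coefficients in the continuous functions on $I$ is completed cohomology. Taking locally analytic vectors is exact on admissible representations \cite{ST}. The inclusion of $\cA_\kappa$ in the space $C^{la}(I)$ of locally analytic functions thus gives a map
$$\iota_J:H^1(Y^\emptyset_J,\cA_\kappa)\otimes_K\CC_p\longrightarrow\widetilde H^1_k.$$
Here we have translated by $\left(\begin{smallmatrix}0&1\\p&0\end{smallmatrix}\right)$, which conjugates $B^-$ into $B(\ZZ_p)$. The group $B(\ZZ_p)$ acts on the image by a character. Up to normalization, $\iota_J$ commutes with the Galois action and with all the Hecke operators, $U_p$ included.

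A class in the kernel has the form $\gamma\mapsto\gamma f-f$ with $f\in C^{la}(I)$. For $b\in B^-$, the function $\nu(b)^{-1}f(b\,\cdot)-f$ is invariant under the fundamental group, so it factors through the determinant. This defines a cocycle of $B^-$, which is a coboundary only if the original class is zero. We get an embedding of the kernel in
$$H^1(B^-,C^{la}(\ZZ_p^*)\otimes\nu^{-1})=H^1(B^-\cap SL_2,\nu^{-1}).$$
The adelic group away from $p$ acts on the target through the determinant. So $t_l$ is invertible on the kernel for $l\in J$, and $\iota_J$ is injective on $H_J/w$ when $J\neq\emptyset$. If $k=2$, then $\nu$ has finite order. In that case the kernel of $\iota_\emptyset$ has dimension at most $1$, and it is zero unless $\kappa=2$ and $\varepsilon=1$.

\emph{Step 2: multiplicity one.} Let $V$ be the $x$-eigenspace of $H_L/w$, and let $l\in L$. The operator $U_l^2-S_l$ is invertible on $M_0$, where $U_l^2=l^2S_l$. It is also invertible on $M_1$ and $H^1(\omega)$, because Galois representations of weight one have finite image, so that the ratio of their Frobenius eigenvalues is never $l$. These three spaces therefore do not contribute to $V$, and eigenvectors in $M_0^\dagger/M_0$ or $M_1^\dagger/M_1$ lift uniquely. By the $q$-expansion principle, each piece $M^\dagger$ or $M^\dagger/M$ in \ref{pan} contributes at most a line.

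Suppose that $\rho_x$ is irreducible, and that it occurs $m$ times in $V$. Then $\dim e_l^\pm V=m$. If $k\neq1$, both Sen eigenspaces of $V\otimes\CC_p$ have dimension $m$, so $m\leq1$ by (P1). If $k=1$, then $2m\leq2$ by (P3).

Suppose that $\rho_x$ is reducible, so that $k=2$. The space $H^1(\omega^0)$ is cuspidal and does not contribute. By (P1) and (P2), each Sen weight occurs at most once in $V$. Hence so does each of $\psi^+$ and $\psi^-$.

In all cases $H_L^+$ and $H_L^-$ are cocyclic. By Lemma \ref{generic} and \ref{halves} they have the same annihilator as $\cS_x$, so they are isomorphic to it.

\emph{Step 3: the diagrams.} If $\rho_x$ is irreducible, then $P=0$ and $H^+\cong H^-$ by \ref{halves}. Suppose it is reducible. The space $\widetilde H^1_2$ has no non-zero vector fixed by $SL_2(\QQ_l)$. Indeed, there is none in $M_2^\dagger$, by $q$-expansions. There is none in $M_0^\dagger/M_0$, which embeds in $M_2^\dagger$ by differentiation, and none in the cuspidal space $H^1(\omega^0)$. By (I3), the kernel of $i_l$ on $H_J/w$ is contained in the kernel of $\iota_J$.

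At $x_0$ the map $i_l$ kills $P_\emptyset$, because $H_{\{l\}}$ is torsion-free. So $P_\emptyset$ accounts for the one possible line in Step 1. Consequently, for $x=x_0$ as well as for $x\neq x_0$, all the maps $i_l$ of the diagram $H/P$ are injective modulo $w$. Note that $P\subset H^+$ by Lemma \ref{torsion}.

Use the maps $i_l$ to regard $H_J^+/P_J$ and $H_J^-$ as saturated submodules of $H_L^+$ and $H_L^-$. Put $\tau^J=\prod_{l\in L\smallsetminus J}\tau_l$. The $\pi_l$ are surjective on $H^+$ by \eqref{plus}, so (I1) gives $H_J^+/P_J=\tau^JH_L^+$. Since $H_L^+\cong H_L^-$, the submodule $\tau^JH_L^-$ of $H_L^-$ is saturated too. It lies between $\tau^JH_J^-$ and $H_J^-$, and $\tau^J$ is injective on $H_J^-$ by Lemma \ref{generic}. Hence $H_J^-=\tau^JH_L^-$. Both $H^+/P$ and $H^-$ are thus isomorphic to the diagram $J\mapsto\tau^J\cS_x$, in which $i_l$ is the inclusion and $\pi_l$ is multiplication by $\tau_l$. $\square$

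\section{The correspondence in a fixed weight}

From now on $L=\{l_1,\dots,l_r\}$. By Lemma \ref{generic}, both $F^D(x)$ and $S^{\new}(x)$ vanish unless $x$ is a point of $\cE$ at which all the $t_l$ vanish.

\begin{prop}\label{good}
Let $x$ be good. Put $P=K$ if $x=x_0$, and $P=0$ otherwise.

i) There is an exact sequence $0\to\cF^D_x\to\cS_x^{\new}\to P\to0$ of $\HH\otimes\OO$-modules.

ii) $\cS^{\new}_x/w=S^{\new}(x)$.

iii) $\cF^D_x\cong\cS_x/\sum_{l\mid d}t_l\cS_x$.

iv) The quotient of $F^D(x_0)$ by the constant functions embeds in $S^{\new}(x_0)$.
\end{prop}

{\it Proof:} We apply Lemma \ref{formal} to $X^\pm=H^\pm$. Condition (a) follows from \eqref{minus} and \eqref{plus}, both complexes being quasi-isomorphic to $M^{\{l\}}$. Condition (b) is Proposition \ref{modular}. For (c), add the primes to $\Sigma$ in the order $l_{n+1},l_1,l_{n+2},l_2,\dots,l_r$. Using alternately \eqref{plus} and \eqref{CD}, we find $Z_n^+\simeq M^L_\emptyset=\cF^D_x$.

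The complex $Z_0^-$ consists of free $\OO$-modules and begins with
$$(\pi_l):H_L^-\longrightarrow\bigoplus_lH^-_{L\smallsetminus l}.$$
By \eqref{minus}, the $i_l$ are injective on $H^-$, also modulo $w$. So $\pi_l$ and $t_l$ have the same kernel, by (I1). It follows that $H^0(Z_0^-)\cong\cS_x^{\new}$ and $H^0(Z_0^-/w)\cong S^{\new}(x)$. Lemma \ref{formal} now gives i), and it gives ii) because $H^1(Z_0^-)=0$. The $\pi_l$ are surjective on $H^+$, so $H^0(Z_r^+)=H_L^+/\sum t_lH_L^+$, whence iii).

For iv), choose a prime $q\nmid Npd$, and repeat the construction with the set $L\cup q$ and its special point. Lemma \ref{formal} then yields a morphism of $\{q\}$-diagrams $j:M^L\to H^0(Z_0^-)$. Its component $j_\emptyset:\cF^D_{x_0}\to\cS^{\new}_{x_0}$ is injective with cokernel $K$, so its kernel modulo $w$ is a line. The map $i_q$ of the target is injective modulo $w$, since the target is saturated in $H^-$. The map $i_q$ of the source kills the constant function, which has $U_q=q$ rather than $U_q=1$. So the constant function spans the kernel of $j_\emptyset$ modulo $w$. $\square$

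\medskip
The remaining points are reached by means of the theta operators.

\begin{prop}\label{zero}
Let $y$ be a point which is not good, or let $y=y_0$.

i) $\cF^D_y\cong\cS^{\new}_y$.

ii) $\cS^{\new}_y/w=S^{\new}(y)$, unless $y=y_0$ and $d$ is composite. In that case the first space has codimension $1$ in the second.

iii) If $d$ is prime, then $S^{\new}(y_0)=0$ and $\dim F^D(x_0)=1$.
\end{prop}

{\it Proof:} The weight $\kappa$ of $y$ has finite order. Let $x$ be the point of weight $a\mapsto a^2\kappa(a)$ obtained by multiplying the eigenvalues of $T_q$ and $U_q$ by $q$. The operator $\theta=q\,d/dq$ gives an injection $S^{\new}(y)\to S^{\new}(x)$, and $x$ is good. On the quaternionic side, differentiation of functions on $\ZZ_p$ gives a surjection $F^D(x)\to F^D(y)$ whose kernel consists of the classical forms (\cite{Bu2}, \cite[7.1]{Ch}). Both maps are Hecke-equivariant up to the same rescaling. A classical quaternionic form with reducible Galois representation factors through the reduced norm. In our levels and weights it is therefore constant. So the kernel is zero for $y\neq y_0$, and is the line of constants for $y=y_0$.

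By Proposition \ref{good} i), ii) and iv), the module $F^D(y)$ embeds, after rescaling, in $S^{\new}(x)$. Hence $\cF^D_y$ is cocyclic, and i) follows from Lemma \ref{generic}. We also have
\begin{equation}\label{dims}
\dim F^D(y)=\dim\cS^{\new}_y/w\leq\dim S^{\new}(y)\leq\dim S^{\new}(x)=\dim F^D(x).
\end{equation}
This proves ii) for $y\neq y_0$. For $y=y_0$ the two extreme terms differ by $1$.

Suppose that $d$ is composite, and let $g\in S^{\new}(x_0)$. We show that $g$ lies in $\theta S^{\new}(y_0)$. The cokernel of $\theta$ on all overconvergent forms of weight $2$ is the rigid cohomology of the ordinary locus of the open modular curve, and $U_p$ acts on it as $p$ times the inverse of Frobenius \cite{Co}. Its eigenvalues have complex absolute value $1$ or $\sqrt p$, so $p$ is not among them. Hence $g=\theta f$ for an overconvergent function $f$ of level $\Gamma_0(Nd)$.

On $S^{\new}(x_0)$ we have $U_l^2=1$ and $U_l-1$ is nilpotent, so $W_lg=-U_lg=-g$. Replacing $f$ by $\prod_l\frac12(1-W_l)f$, we may assume that $W_lf=-f$ for all $l\mid d$. The trace of $f$ to the level prime to $l$ has derivative zero, so it is a constant. This constant changes sign under $W_{l'}$, for another prime $l'\mid d$, so it is zero. The cusps at which the projection to the level prime to $l$ is unramified are exchanged by $W_l$ with those at which it has index $l$. The vanishing of the trace thus reads $f(c)=l\,f(\sigma c)$, for a permutation $\sigma$ of the finite set of unramified cusps $c$. Iterating, we see that $f$ is cuspidal. As $\theta$ is injective on cusp forms, $f\in S^{\new}(y_0)$. With \eqref{dims}, this proves ii) for composite $d$.

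Suppose that $d=l$ is prime. Let $\mathbf E_k$, for $k$ near $0$, be the normalized Eisenstein family of tame level $N$ with $T_q=1+q^{k-1}$, and $U_q=1$ for $q\mid Np$. Its constant term has a simple pole at $k=0$, with residue $\varrho\neq0$. The family $f_k=(1-V_l)\mathbf E_k$ has no pole, and $f_0$ has the normalized $q$-expansion attached to $y_0$. The trace of $f_k$ to level $N$ is
$$\bigl(l+1-l^{1-k}(1+l^{k-1})\bigr)\mathbf E_k=(l-l^{1-k})\mathbf E_k.$$
At $k=0$ this is the non-zero constant $\varrho\,l\log l$. So $f_0$ is not a new cusp form, and $S^{\new}(y_0)=0$. By \eqref{dims}, $F^D(y_0)=0$ and $\dim F^D(x_0)=1$. $\square$

\begin{thm}\label{fixed}
i) For every point $x$ over $\CC_p$ other than $x_0$ and $y_0$, the $\HH$-modules $F^D(x)$ and $S^{\new}(x)$ are isomorphic.

ii) If $d$ is prime, then $F^D(y_0)=S^{\new}(y_0)=0$. If $d$ is composite, then $F^D(y_0)$ is isomorphic to a submodule of codimension $1$ of $S^{\new}(y_0)$, namely that of the specializations of new families.
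\end{thm}

{\it Proof:} For points defined over $\overline{\QQ}_p$ this follows from Propositions \ref{good} and \ref{zero}. Any other point of $\cE$ lies over a generic point of an affinoid. Choose a closed point other than $x_0$ and $y_0$ in its closure. Finite modules over a noetherian local ring with isomorphic completions are isomorphic. So $\cF^D$ and $\cS^{\new}$ are isomorphic on a Zariski neighbourhood of that closed point. The formation of $\bigcap\Ker t_l$ commutes with the flat base change to the generic weight, which concludes the proof. $\square$

\medskip
{\it Remark:} In \cite{Ch} the kernel of the traces in a fixed weight is identified with the fibre of the module of new families. We have just seen that this is correct at every point except $y_0$, for composite $d$. The theorems of \cite{Ch} should therefore be read with $\cS^{\new}$ and its fibres. With the kernel of the traces, even the semisimplifications differ at $y_0$.

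\section{The special point}

In this section $\varepsilon=1$ and $x=x_0$. We take $w=k-2$.

\subsection{An alternating regulator}\label{regulator}
Cochains are continuous cochains on the Galois group $G_S$ of $\QQ$ unramified outside a large enough finite set $S$, and $\partial$ is their differential. By Tate's theorem on $K_2$ \cite{Ta} and the Euler characteristic formula,
$$H^1(G_S,\QQ_p(2))=H^2(G_S,\QQ_p(2))=0.$$
For $q\neq p$ the modules $\QQ_p(2)$ and $\QQ_p(-1)$ have no $G_q$-cohomology. By Poitou--Tate duality, $H^1(G_S,\QQ_p(-1))$ therefore maps isomorphically to the line $H^1(G_p,\QQ_p(-1))$. The local pairing $\langle\ ,\ \rangle$ makes this line dual to $H^1(G_p,\QQ_p(2))$.

Fix a cocycle $\eta$ of $G_p$ in $\QQ_p(1)$ such that each $u\in\ZZ_p^*$ has Kummer class $\log(u)[\eta]$. For $u\in\ZZ_{(p)}^*\otimes\QQ_p$, let $\beta_u$ be the unique global Kummer cocycle of $u$ whose restriction to $G_p$ is $\log(u)\eta$. For two such elements we can write
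$$\beta_v\cup\beta_u-\beta_u\cup\beta_v=\partial\phi_{v,u},$$
and $\phi_{v,u}$ is unique up to a coboundary. The left side vanishes identically on $G_p$. So the restriction of $\phi_{v,u}$ to $G_p$ is a cocycle, and we denote its class by
$$\xi(v,u)\in H^1(G_p,\QQ_p(2))\cong\QQ_p.$$
The form $\xi$ is bilinear and alternating.

\medskip
{\bf Definition:} For $m$ squarefree and prime to $p$, let $\delta(m)$ be the corank of the matrix $(\xi(q,l))$, where $q$ and $l$ run over the primes dividing $m$.

\medskip
Since $r$ is odd, $\delta(d)$ is odd.

\begin{lemma}\label{reciprocity}
Let $c$ be a global cocycle with values in $K(-1)$, and $a$ a cochain with $\partial a=-\beta_u\cup c$. For $\chi(\sigma)\neq1$ put
$$h(\sigma)=a(\sigma)-\frac{\beta_u(\sigma)c(\sigma)}{1-\chi(\sigma)}.$$
There is a constant $\gamma$ such that, for every prime $q\neq p$,
$$2h(F_q)=\pm\langle\xi(q,u),c\rangle+\gamma\log q.$$
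The sign depends only on the conventions of class field theory.
\end{lemma}

{\it Proof:} The pointwise product satisfies $\partial(\beta_q\beta_u)=-\beta_q\cup\beta_u-\beta_u\cup\beta_q$. So $\psi=\frac12(\phi_{q,u}-\beta_q\beta_u)$ satisfies $\partial\psi=\beta_q\cup\beta_u$, and
$$\zeta=\psi\cup c-\beta_q\cup a$$
is a $2$-cocycle with values in $K(1)$. The sum of its local invariants is zero.

At a prime $v\neq p$, write $c=\partial m$ on $G_v$. Then $h_v=a-\beta_u\cup m$ is a homomorphism $G_v\to K$, necessarily unramified, and $h_v(F_v)=h(F_v)$. On $G_v$ we have $\zeta+\partial(\psi\cup m)=-\beta_q\cup h_v$. Its invariant is $\pm h(F_q)$ if $v=q$, and $0$ otherwise. On $G_p$ we have
$$\zeta=\tfrac12\phi_{q,u}\cup c-\log(q)\bigl(\tfrac12\log(u)\,\eta^2\cup c+\eta\cup a\bigr).$$
The first term has invariant $\frac12\langle\xi(q,u),c\rangle$. The term in brackets is a cocycle which does not depend on $q$. $\square$

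\subsection{Coordinates at $x_0$}\label{coordinates}
Let $\TT$ be the completed local ring of $\cE$ at $x_0$, and $\mathfrak m$ its maximal ideal.

We first note that $x_0$ does not lie on the eigencurve of tame level $N$. The corresponding eigenform would be $\prod_{q\mid Np}(1-V_q)E_2$. This differs from $\prod_{q\mid Np}(1-1/q)\,E_2$ by a classical form, and $E_2$ is not overconvergent \cite{CGJ}. By Lemmas \ref{torsion} and \ref{generic}, $H_\emptyset^+=K$.

For $l\in J$, compose the isomorphism $H_J^+\to H_J^-$ of Proposition \ref{modular} with the maps $H^-_J\to M^{\{l\}}_{J\smallsetminus l}\to H_J^+$ of \eqref{minus} and \eqref{plus}. We obtain an endomorphism of $H_J^+$ whose cokernel is $H^+_{J\smallsetminus l}$, and which commutes with the $\pi_{l'}$ for $l'\neq l$. For $J=L$ it is given by an element $b_l\in\TT$, because $H_L^+\cong\cS_{x_0}$ is cocyclic. The $\pi_{l'}$ being surjective, it is given by the same element for all $J\ni l$. By induction,
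\begin{equation}\label{quotients}
H_J^+=H_L^+\Big/\sum_{l\notin J}b_lH_L^+.
\end{equation}
Take $J=\emptyset$. By Nakayama's lemma $H_L^+$ is cyclic, and it is faithful. Hence
$$\cS_{x_0}\cong\TT,\qquad\mathfrak m=(b_{l_1},\dots,b_{l_r}).$$
Take $J=\{l\}$. The ring $\TT_l=\TT/(b_q)_{q\neq l}\cong H^+_{\{l\}}$ is non-zero and torsion-free over $\OO$. It is therefore a discrete valuation ring with uniformizer $b_l$. In particular \emph{the $b_l$ form a basis of $\mathfrak m/\mathfrak m^2$}.

By Lemma \ref{generic}, $\TT_l$ is the completed local ring at $x_0$ of the eigencurve of tame level $Nl$. We have $t_l=0$ in $\TT_l$, because $i_l\pi_l$ factors through the torsion module $H_\emptyset^+$. Propositions \ref{good} iii) and \ref{zero} iii), for the discriminant $l$, now show that $\TT_l=\OO$.

\begin{prop}\label{derivative}
For each $l\mid d$ there is $\lambda_l\in K^*$ such that, for all $q\mid d$, the image of $t_q$ in $\TT_l=K[[w]]$ is congruent to $\lambda_l\,\xi(q,l)\,w$ modulo $w^2$.
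\end{prop}

{\it Proof:} Let $\rho$ be the Galois representation over $\OO$ of the Coleman family $\TT_l$. Its Sen weights are $0$ and $1+w$. For $q\mid d$, the image of $U_q$ is the eigenvalue of $\rho(F_q)$ congruent to $1$. At a prime $q\mid N$, the classical members of the family near $x_0$ have trivial character, $U_q\neq0$ and $U_q^2\neq q^{k-2}$. They are therefore unramified at $q$, and so $\rho$ is unramified outside $pl$.

Choose a basis of eigenvectors for complex conjugation, with $\rho_{11}\equiv1$ and $\rho_{22}\equiv\chi^{-1}$. All the products $\rho_{12}(\sigma)\rho_{21}(\sigma')$ lie in $(w)$. Suppose they all lie in $(w^2)$. Then $\rho_{11}$ modulo $w^2$ is a character deforming $1$ and of Sen weight $0$, so it is trivial. But
$$\rho_{11}(F_l)^2\equiv U_l^2=s_l\equiv1+w\log l\pmod{w^2},$$
a contradiction. After rescaling the basis, the values of $\rho_{12}$ thus generate $(w)$, and those of $\rho_{21}$ generate $\OO$.

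Twist $\rho$ by the character congruent to $1$ which makes its determinant equal to $\chi^{-1}$. The result has the form
$$\begin{pmatrix}1+wa+O(w^2)&w\beta\chi^{-1}+O(w^2)\\ c+O(w)&\chi^{-1}+O(w)\end{pmatrix}.$$
Here $\beta$ and $c$ are cocycles with values in $K(1)$ and $K(-1)$, and $\partial a=-\beta\cup c$. Both cocycles are non-zero and vanish on complex conjugation, so their classes are non-zero.

The class of $\beta$ is that of an extension of $K(-1)$ by $K$, which is the reduction of another lattice in $\rho$. By Kisin's theorem on the continuation of crystalline periods (\cite[Corollary 5.16]{Ki}, used as in \cite{BC}), this extension has a crystalline period with Frobenius eigenvalue $x_0(U_p)=p$. Its subrepresentation $K$ provides a period with eigenvalue $1$, so the extension is crystalline. Being unramified outside $pl$, it is a multiple of the Kummer class of $l$. After a conjugation which preserves the above form, $\beta=\beta_l$.

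The eigenvalue congruent to $1$ of the above matrix at $F_q$ is $1+wh(F_q)$ modulo $w^2$, with $h$ as in Lemma \ref{reciprocity}. It is also $U_q/\sqrt{s_q}$. Hence
$$t_q\equiv2h(F_q)\,w=\bigl(\pm\langle\xi(q,l),c\rangle+\gamma\log q\bigr)w\pmod{w^2}.$$
For $q=l$ we have $t_l=0$ and $\xi(l,l)=0$, so $\gamma=0$. The linear form $\langle\,\cdot\,,c\rangle$ is non-zero by \ref{regulator}. $\square$

\begin{thm}\label{special}
Let $\TT^D$ be the completed local ring of $\cE^D$ at $x_0$.

i) $\cF^D_{x_0}\cong\TT^D$ and $\cS^{\new}_{x_0}\cong\Hom_\OO(\TT^D,\OO)$. The $\HH$-module $F^D(x_0)$ is isomorphic to the linear dual of $S^{\new}(x_0)$.

ii) The tangent space of $\cE^D$ at $x_0$ has dimension $\delta(d)$.

iii) If $\delta(d)=1$, then $\cF^D_{x_0}\cong\cS^{\new}_{x_0}$ and $F^D(x_0)\cong S^{\new}(x_0)$. If $\delta(d)>1$, then the eigenspace of $x_0$ has dimension $2$ in $F^D(x_0)$ and dimension $1$ in $S^{\new}(x_0)$, so that these modules are not isomorphic.
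\end{thm}

{\it Proof:} By Proposition \ref{good} iii) and \ref{coordinates}, $\cF^D_{x_0}\cong\TT/(t_l)_{l\mid d}$. This ring is therefore $\TT^D$. The module $\cS^{\new}_{x_0}$ is cocyclic with the same annihilator. Reducing modulo $w$ and using Proposition \ref{good} ii), we get i).

The cotangent space of $\TT^D$ is the quotient of $\mathfrak m/\mathfrak m^2$ by the $t_q$. The coordinate of $t_q$ on the basis vector $b_l$ can be read in $\TT_l$. By Proposition \ref{derivative} it is $\xi(q,l)$ times a non-zero constant depending only on $l$. This proves ii).

Put $\Omega=\Hom_\OO(\TT^D,\OO)$. The dimension of the eigenspace in $F^D(x_0)=\TT^D/w$ is the minimal number of generators of $\Omega$. Proposition \ref{good} i) gives an exact sequence
$$0\to\TT^D\to\Omega\to K\to0,$$
so this number is $1$ or $2$. If it is $1$, then $\Omega\cong\TT^D$. The sequence then shows that the maximal ideal of $\TT^D$ is principal, so $\delta(d)=1$. Conversely, if $\delta(d)=1$, then $\TT^D$ is a discrete valuation ring and $\Omega$ is free of rank one. $\square$

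\section{The correspondence in $p$-adic families}

Let $K(x_0)$ be the skyscraper sheaf of length one at $x_0$ if $\varepsilon=1$, and $0$ otherwise.

\begin{thm}\label{families}
The eigencurves of $\cF^D$ and of $\cS^{\new}$, taken with their nilpotents, are the same closed subspace $\cE^D$ of $\cE$. There are a line bundle $\cL$ on $\cE^D$ and an exact sequence of coherent sheaves
$$0\longrightarrow\cF^D\otimes\cL\longrightarrow\cS^{\new}\longrightarrow K(x_0)\longrightarrow0.$$
The sheaves $\cF^D$ and $\cS^{\new}$ are everywhere locally isomorphic if and only if $\varepsilon\neq1$ or $\delta(d)=1$.
\end{thm}

{\it Proof:} The first assertion is Lemma \ref{generic}. Proposition \ref{good} i) defines a surjection $\cS^{\new}\to K(x_0)$; let $\cS'$ be its kernel. By Propositions \ref{good} and \ref{zero}, the sheaves $\cS'$ and $\cF^D$ have isomorphic completed stalks at every closed point. These stalks are cocyclic away from $x_0$, and free of rank one at $x_0$. In both cases their endomorphism ring is the completed local ring of $\cE^D$. So $\cL=\mathcal{H}om(\cF^D,\cS')$ is invertible, and the evaluation map $\cF^D\otimes\cL\to\cS'$ is an isomorphism. The last assertion follows from Theorem \ref{special}. $\square$

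\section{Consequences, remarks and questions}

We first collect what has been obtained about Chenevier's question. All the spaces below are understood to be of finite slope.

\begin{cor}
i) The quaternionic forms and the new cusp forms of weight $\kappa$ are isomorphic $\HH$-modules whenever $\varepsilon\neq1$ or $\kappa\notin\{0,2\}$. For $\varepsilon=1$ they are isomorphic in weight $0$ if and only if $d$ is prime, and in weight $2$ if and only if $\delta(d)=1$.

ii) If $\kappa$ has infinite order, the quaternionic forms of weight $\kappa$ are isomorphic to the quotient of the cusp forms of weight $\kappa$ by the images of the $t_l$, $l\mid d$.

iii) Every system of eigenvalues other than $x_0$ has an eigenspace of dimension at most $1$ in the quaternionic forms.
\end{cor}

{\it Proof:} Parts i) and iii) follow from Theorems \ref{fixed} and \ref{special}. Part ii) is Proposition \ref{good} iii), extended to points over $\CC_p$ as in the proof of Theorem \ref{fixed}. $\square$

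\begin{prop}\label{density}
Let $m$ be squarefree and prime to $p$. If $\delta(m)=0$, then $\delta(mq)=1$ for every prime $q\nmid mp$. If $\delta(m)>0$, then $\delta(mq)=\delta(m)-1$ for all primes $q$ outside a set of density zero.

In particular $\delta(l_1\cdots l_r)=1$ as soon as each prime $l_j$ of even index avoids a set of density zero depending on $l_1,\dots,l_{j-1}$.
\end{prop}

{\it Proof:} The first assertion is linear algebra. For the second, let $u\neq0$ be in the radical of $\xi$ on $\ZZ[1/m]^*\otimes\QQ_p$. The corank drops as soon as $\xi(q,u)\neq0$. Choose $c$ with non-zero class. Since $H^2(G_S,\QQ_p)=0$, there is a cochain $a$ as in Lemma \ref{reciprocity}. Adding a multiple of $\log\chi$ to it, we may assume that $\gamma=0$. Then $\xi(q,u)=0$ if and only if $h(F_q)=0$.

On $\Ker\chi$ the cocycles $\beta_u$ and $c$ are non-zero homomorphisms, by inflation and restriction. They are linearly independent, because conjugation acts on them by different characters. So there is a commutator $g=[\sigma_1,\sigma_2]$ of elements of $\Ker\chi$ with
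$$a(g)=\beta_u(\sigma_1)c(\sigma_2)-\beta_u(\sigma_2)c(\sigma_1)\neq0.$$
We have $h(\sigma g^j)=h(\sigma)+ja(g)$ for $j\in\ZZ$. The set $\{h=0\}$ thus has infinitely many disjoint translates. Its union with $\Ker\chi$ is closed and has Haar measure zero, and we conclude by Chebotarev's theorem. $\square$

\subsection{Questions}${}$

(Q1) Is $\delta(d)$ always $1$? We expect so, for the following reason, which is not used above. The form $\xi$ is the \'etale counterpart of the alternating part of the bilinear form $h_{1,3}$ of Dan-Cohen and Wewers \cite{DW}. That form satisfies $h_{1,3}(u,1-u)=-\mathrm{Li}_2(u)$, where $\mathrm{Li}_2$ is Coleman's dilogarithm. The $p$-adic period conjecture for mixed Tate motives \cite{Ya} predicts that the numbers $h_{1,3}(q,l)-h_{1,3}(l,q)$, for $q<l$, are algebraically independent, so that the matrix has maximal rank. By Theorem \ref{special}, any proof of multiplicity one at $x_0$ for composite $d$ would establish the non-vanishing of some $\xi(q,l)$.

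\medskip
(Q2) Our isomorphisms are constructed point by point. Is the line bundle $\cL$ trivial, and does it have a natural description?

\end{document}
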